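# Optimal system-size scaling of Boltzmann and Gibbs entropies in interacting systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The Boltzmann entropy $S$ counts the microstates at a given energy, whereas the Gibbs entropy $S_G$ counts all those up to that energy. Their finite-size behavior has been established mostly for noninteracting models. Here, we prove bounds for every quantum Hamiltonian of $N$ finite-dimensional units with bounded energy per unit, whatever the interactions. Below the infinite-temperature energy, $S$ and $S_G$ differ by at most $k$ at an energy resolution independent of $N$. Above it, the Boltzmann temperature is negative and bounded, while the Gibbs temperature grows at least as $\sqrt N e^{\alpha N}$. The system then gives an extensive amount of heat to two-level spins of exponentially higher Gibbs temperature. Independent two-level units are extremal in each case, so the limiting temperature bound, the exponent, the power of $N$, and the leading term of the heat are all optimal.

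## Introduction

The entropy of an isolated system is usually defined as $S=k\ln\Omega$, where $\Omega$ is the number of microstates in an energy shell. Gibbs also studied $S_G=k\ln\sigma$, where $\sigma$ includes all the microstates below the shell [1]. The choice matters for bounded spectra, because $S$ allows the negative temperatures reported for nuclear spins and cold atoms [2-4] and $S_G$ does not [5,6].

Vilar and Rubi [7] showed that $S_G$ follows $S$ macroscopically where $\Omega$ increases and becomes flat exponentially fast where $\Omega$ decreases. For $N$ independent two-level units, they bounded the Gibbs temperature $T_G$ from below by a constant times $e^{\alpha N}$, and they gave an example in which heat flows toward higher $T_G$. Their general argument takes as given the shape of $\Omega$, the extensivity of $S$, and a subexponential number of levels. The last condition fails for a generic interacting quantum system, whose levels are nondegenerate.

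Later support for their conclusion has come from solvable models, thermodynamic arguments, and the thermodynamic limit [8-12]. Against it, it has been argued that $\Omega$ can oscillate and that no temperature predicts every heat transfer between finite bodies [6]. Ding has recently proved the latter statement in general [13]. Rigorous results for interacting systems include the concavity of the limiting entropy for short-range interactions [14], concentration bounds for the spectrum [15-17], and lower bounds on the number of low-energy states [18]. At finite size, these results do not compare adjacent shells of microscopic width, which is what a temperature requires.

Here, we derive both sides of the dichotomy of Ref. [7] from a single bound on the Hamiltonian, at every $N$ and with no assumption on the density of states. We show that independent two-level units are the extremal case among all interacting systems. They have the largest Boltzmann temperature in absolute value, the slowest divergence of $T_G$, and the smallest heat transfer against the Gibbs ordering.

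## Results

We consider $N$ finite-dimensional units and any Hamiltonian $H$ on their tensor product, of dimension $d$. We write $\tau X=\operatorname{Tr}X/d$, so that $\bar E=\tau H$ is the energy at infinite temperature. Let $\mathcal E_iX$ be the average of $VXV^\dagger$ over all unitaries $V$ of unit $i$, which is the normalized partial trace over that unit. These maps commute and do not increase the operator norm. They also satisfy $\tau[XY]=\tau[(\mathcal E_iX)Y]$ whenever $Y$ acts trivially on unit $i$.

The part of the energy that involves unit $i$ is $h_i=H-\mathcal E_iH$. Our only hypothesis is

$$\|h_i\|\le\varepsilon/2\qquad(i=1,\dots,N).\tag{1}$$

If the norms of the terms of $H$ acting on any one unit add up to at most $g$, Eq. (1) holds with $\varepsilon=4g$. It thus covers short-range, long-range, and mean-field models, with or without bounded disorder. For independent two-level units, $\varepsilon$ is the level spacing.

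Given a resolution $\delta>0$, let $\Omega(E)$ be the number of eigenvalues in $[E,E+\delta)$ and $\sigma(E)$ the number below $E+\delta$, both counted with multiplicity. The temperatures are defined by

$$\frac1{T(E)}=\frac{S(E)-S(E-\delta)}\delta,\qquad \frac1{T_G(E)}=\frac{S_G(E)-S_G(E-\delta)}\delta,$$

with $\ln0=-\infty$. For two-level units and $\delta=\varepsilon$, this $T_G$ is that of Ref. [7]. We measure the energy through

$$x(E)=\frac12+\frac{E-\bar E}{N\varepsilon},$$

which for two-level units is the excited fraction, and we define

$$\lambda=\Big|\ln\frac x{1-x}\Big|,\qquad \alpha=\ln2+x\ln x+(1-x)\ln(1-x),\qquad \delta_0=\varepsilon\Big(\frac32+\frac4\lambda\Big).$$

The first result is that the behavior of both entropies is fixed by the side of $\bar E$ on which the shell lies. *If $x=x(E+\delta)$ lies in $(0,1/2)$, $\sigma(E)>0$, and $\delta\ge\delta_0$, then*

$$0\le S_G(E)-S(E)\le k\,e^{-\lambda(\delta-\delta_0)/\varepsilon},\qquad \min\Big\{\frac1{T(E)},\frac1{T_G(E)}\Big\}>\frac{k\lambda}\varepsilon\Big(1-\frac{\delta_0}\delta\Big).\tag{2}$$

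*If $x=x(E)$ lies in $(1/2,1)$, some eigenvalue is at least $E$, and $\delta\ge\delta_0$, then $\Omega(E)>0$ and*

$$-\frac1{T(E+\delta)}>\frac{k\lambda}\varepsilon\Big(1-\frac{\delta_0}\delta\Big).\tag{3}$$

The resolution $\delta_0$ depends on neither $N$ nor the dimension of the units. At $x=1/4$ or $3/4$, for instance, it is below $5.2\,\varepsilon$.

In the derivations we set $\varepsilon=1$ and shift the energy so that $\bar E=N/2$ and $E=Nx$. Let $\mathcal F$ be the class of twice continuously differentiable functions $f$ for which $f''$ is nonnegative and convex. It contains $e^{\lambda u}$ and $(u-y)_+^3$, where $u_+=\max(u,0)$. It is closed under the averaging

$$\bar f(u)=\tfrac12\big[f(u-\tfrac12)+f(u+\tfrac12)\big].$$

We need one matrix inequality. For $f\in\mathcal F$, a Hermitian matrix $A$, and a matrix $0\le\xi\le1$,

$$\tau f(A+\xi)\le\tau[(1-\xi)f(A)]+\tau[\xi f(A+1)].\tag{4}$$

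For exponentials this follows from the Golden–Thompson inequality [19]. Related comparisons for other functions are studied in Refs. [20,21], and we claim no priority for Eq. (4).

To prove it, let $M=A+(1-s)\xi+t(1-\xi)$ and $G(s,t)=\tau f(M)$, so that $\partial_sG=-\tau[\xi f'(M)]$. In an eigenbasis of $M$, with eigenvalues $\mu_a$, the formula for the derivative of a matrix function [22] gives

$$\partial_t\partial_sG=\frac1d\sum_{a,b}|\xi_{ab}|^2\,\frac{f'(\mu_a)-f'(\mu_b)}{\mu_a-\mu_b}-\tau[\xi f''(M)].$$

The quotient is the mean of $f''$ between $\mu_a$ and $\mu_b$, read as $f''(\mu_a)$ when they coincide. By convexity it is at most $[f''(\mu_a)+f''(\mu_b)]/2$. Therefore,

$$\partial_t\partial_sG\le\tau[(\xi^2-\xi)f''(M)]\le0.$$

At $t=1-s$ we have $M=A+1-s$, so that for $0\le s\le1$,

$$\partial_sG(s,0)\ge\partial_sG(s,1-s)=-\tau[\xi f'(A+1-s)].$$

Integrating from $s=0$ to $1$, with $G(0,0)=\tau f(A+\xi)$ and $G(1,0)=\tau f(A)$, yields Eq. (4).

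Next, we split $H$ into effective occupation numbers. Let $H_i=\mathcal E_{i+1}\cdots\mathcal E_NH$, so that $H_0=N/2$ and $H_N=H$, and let

$$\xi_i=\tfrac12+H_i-H_{i-1}=\tfrac12+\mathcal E_{i+1}\cdots\mathcal E_Nh_i.$$

These operators need not commute with each other or with $H$, but they satisfy

$$0\le\xi_i\le1,\qquad \mathcal E_i\xi_i=\tfrac12,\qquad \sum_i\xi_i=H.\tag{5}$$

The central step is the following chain of inequalities, valid for each $i$ and each $f\in\mathcal F$:

$$\tau f(H)\le\tau\bar f(\mathcal E_iH)\le\tau\bar f(H-\xi_i+\tfrac12)\le\tau[\xi_i\bar f(H-\tfrac12)]+\tau[(1-\xi_i)\bar f(H+\tfrac12)].\tag{6}$$

The first inequality is Eq. (4) with $A=\mathcal E_iH-\frac12$ and $\xi=h_i+\frac12$, where $\xi$ can be replaced by $\mathcal E_i\xi=\frac12$ in the traces. The second holds because $X\mapsto\tau\bar f(X)$ is convex and unitarily invariant, and $\mathcal E_iH$ is an average of unitary conjugates of $H-\xi_i+\frac12$. The third is Eq. (4) for $\bar f$, with $A=H-\frac12$ and $\xi=1-\xi_i$.

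In terms of $\phi(u)=f(u)-f(u-1)$, we have

$$\bar f(u-\tfrac12)=f(u)-\tfrac12\phi(u),\qquad \bar f(u+\tfrac12)=f(u)+\tfrac12\phi(u+1).$$

The term $\tau f(H)$ then cancels between the two ends of Eq. (6), leaving $\tau[\xi_i\phi(H)]\le\tau[(1-\xi_i)\phi(H+1)]$. Summing over $i$ with Eq. (5) gives

$$\tau[H\phi(H)]\le\tau[(N-H)\phi(H+1)].\tag{7}$$

For two-level units, Eq. (7) is an equality, the Stein identity of the binomial distribution [23]. For classical random variables, one-sided relations of this type are known to bound ratios of tails [24,25]. Equation (7) makes that strategy available for the spectrum of an interacting quantum system.

We apply it to $f(u)=\sum_{j\ge0}(u-y-1-j)_+^3$, which belongs to $\mathcal F$ and has $\phi(u)=(u-y-1)_+^3$. Only eigenvalues above $y+1$ contribute to the left side of Eq. (7), and only those above $y$ contribute to the right side. The smoothed count $R(y)=\tau(H-y)_+^3$ therefore obeys

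$$(y+1)R(y+1)\le(N-y)R(y).\tag{8}$$

This is the recursion of the binomial coefficients, turned into an inequality.

To remove the smoothing, let $P(y)$ and $P_>(y)$ be the fractions of eigenvalues that are $\ge y$ and $>y$, respectively. Take any $\lambda>0$ and $y$ such that $e^\lambda(N-y)\le y$. Equation (8) gives $R(y'+1)\le e^{-\lambda}R(y')$ for all $y'\ge y$. Since $(u-y)_+\le(u-y-1)_++\mathbf 1_{u>y}$, Minkowski's inequality gives

$$R(y)^{1/3}\le e^{-\lambda/3}R(y)^{1/3}+P_>(y)^{1/3}.$$

With $1-e^{-z}\ge ze^{-z/2}$, it follows that $R(y)\le(3/\lambda)^3e^{\lambda/2}P_>(y)$. For $t\ge3/\lambda$ and $j=\lfloor t-3/\lambda\rfloor$, we then have

$$P(y+t)\le\frac{R(y+j)}{(t-j)^3}\le e^{\lambda/2-\lambda j}P_>(y).$$

Using $j>t-3/\lambda-1$, we arrive at

$$P(y+t)\le e^{3+3\lambda/2-\lambda t}\,P_>(y).\tag{9}$$

For $0<t<3/\lambda$, Eq. (9) is trivially true, so it holds for all $t>0$.

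At $t=\delta\ge\delta_0$, the factor in Eq. (9) is $\eta=e^{-1-\lambda(\delta-\delta_0)}\le1/e$. Above $\bar E$, the choice $y=E$ gives

$$\Omega(E)\ge(1-\eta)\,d\,P(E),\qquad \Omega(E+\delta)\le\eta\,d\,P(E).$$

Equation (3) follows because $\ln[(1-\eta)/\eta]>\lambda(\delta-\delta_0)$. Below $\bar E$, we apply Eq. (9) to $N-H$, which also satisfies Eq. (1), with $y=N-E-\delta$. The result is

$$\Omega(E-\delta)\le\sigma(E-\delta)\le\eta\,\sigma(E),\qquad \Omega(E)\ge(1-\eta)\,\sigma(E).$$

These inequalities give both temperature bounds in Eq. (2), as well as $S_G-S\le-k\ln(1-\eta)\le ek\eta$, which completes the proof.

Two-level units show that the temperature bounds are optimal. If $\delta$ is a multiple of $\varepsilon$ and $N\to\infty$ at fixed $x$, their $|1/T|$ tends to $k\lambda/\varepsilon$, and so does $1/T_G$ for $x<1/2$. A correction of order $1/\delta$ is also unavoidable, since a shell of width $(m+\frac12)\varepsilon$ may contain only $m$ of their levels.

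The second question is whether interactions can slow down the divergence of $T_G$ above $\bar E$. They can do so by at most a constant factor. *If $x=x(E)$ lies in $(1/2,1)$ and $Nx$ is an integer, then for every $\delta>0$,*

$$T_G(E)\ge\frac\delta k\left[\frac{2x-1}2\sqrt{\frac{N(1-x)}x}\;e^{\alpha N}-1\right].\tag{10}$$

The derivation below uses only the fraction $P(E)$, which is nonincreasing. Other energies are therefore covered by rounding $Nx$ down, as long as it remains above $N/2$.

We start from $\sigma(E-\delta)=d\,[1-P(E)]$ and $\sigma(E)=\sigma(E-\delta)+\Omega(E)$. The inequalities $z/(1+z)\le\ln(1+z)\le z$, together with $\Omega(E)\le d\,P(E)$, give

$$\frac1{P(E)}-1\;\le\;[1-P(E)]\frac d{\Omega(E)}\;\le\;\frac{kT_G}\delta\;\le\;\frac d{\Omega(E)}.\tag{11}$$

It remains to bound $P$. We apply Eq. (4) to $H_i=(H_{i-1}-\frac12)+\xi_i$. Since $H_{i-1}$ acts trivially on unit $i$, the result is $\tau f(H_i)\le\tau\bar f(H_{i-1})$. Iterating from $i=N$ down to $1$ leads to

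$$\tau f(H)\le\sum_{u=0}^Nb_uf(u),\qquad b_u=2^{-N}\binom Nu,\qquad f\in\mathcal F.\tag{12}$$

The choice $f(u)=e^{\lambda u}$ gives the familiar Chernoff bound

$$P(Nx)\le e^{-\alpha N}\qquad(1/2<x<1).\tag{13}$$

Thus, for every Hamiltonian, $S_G$ is within $-k\ln(1-e^{-\alpha N})$ of the constant $k\ln d$, whereas $S$ is at least $k\alpha N$ below it.

To obtain the prefactor, we use cubic functions, following a method developed for classical martingales by Pinelis and Bentkus [26,27]. Let $U=Nx$ and $P_0(y)=\sum_{u\ge y}b_u$. The tail $P_0$ is log-concave on the integers because $b_u$ is. With $\mu=\ln[P_0(U)/P_0(U+1)]>0$, we therefore have

$$P_0(u)\le P_0(U)\,e^{-\mu(u-U)}$$

for integer $u$, and also for real $u$ because $P_0(u)=P_0(\lceil u\rceil)$. Taking $f(u)=(u-y)_+^3$ with $y=U-3/\mu$ in Eq. (12) gives

$$\Big(\frac3\mu\Big)^3P(U)\le\int_y^\infty3(u-y)^2P_0(u)\,du\le\frac{6e^3}{\mu^3}P_0(U).$$

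For $u\ge U$, the ratio $b_{u+1}/b_u$ is at most $(1-x)/x$, and summing the geometric series leads to

$$P(U)\le\frac{2e^3}9P_0(U)\le\frac{2e^3}9\,\frac x{2x-1}\,b_U.\tag{14}$$

The standard bounds on binomial coefficients [28] are

$$\frac{e^{-\alpha N}}{\sqrt{8Nx(1-x)}}\le b_U\le\frac{e^{-\alpha N}}{\sqrt{2\pi Nx(1-x)}}.\tag{15}$$

Equation (10) follows from Eqs. (11), (14), and (15), since $9\sqrt{2\pi}/(2e^3)>1/2$.

For two-level units, the upper bound in Eq. (11) and the lower bound in Eq. (15) give

$$T_G\le\frac\delta k\sqrt{8Nx(1-x)}\;e^{\alpha N}.$$

This exceeds the leading term of Eq. (10) only by the factor $4\sqrt2\,x/(2x-1)$, which does not depend on $N$. Neither the exponent nor the power of $N$ can therefore be improved. The rate $\alpha$ found in Ref. [7] for one model is a lower bound for all systems, and the prefactor gains a factor $\sqrt N$.

Finally, we ask how much heat can flow against the ordering given by $T_G$. Let A be any system of $N_A$ units that satisfies Eq. (1), with dimension $d_A$, prepared at one of its energy levels, with $x=x_A$. Let B consist of $N_B$ independent two-level units of spacing $\varepsilon$, with excited fraction $x_B$, and suppose that $1/2<x_B<x_A<1$. After weak thermal contact, the pair is described by the microcanonical ensemble of $H_A+H_B$ in the shell $[W,W+\varepsilon)$, where $W$ is the initial total energy.

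*The mean energy $Q$ released by A satisfies*

$$Q\ge\varepsilon\left[\frac{N_AN_B}{N_A+N_B}(x_A-x_B)-C\sqrt{N_A}\right],\tag{16}$$

*where $C$ is bounded in terms of $x_A$ and $x_B$ alone. However, if $N_B\,\alpha(x_B)\ge2\ln d_A$, the initial Gibbs temperatures at any common resolution satisfy*

$$T_G^{B}/T_G^{A}\ge d_A-1/d_A.\tag{17}$$

For units with $q$ levels, a fixed ratio $N_B/N_A\ge2\ln q/\alpha(x_B)$ is enough. Heat of order $N_A$ then flows into a body whose Gibbs temperature is higher by a factor of at least $q^{N_A}-q^{-N_A}$.

Equation (17) follows from Eqs. (11) and (13). They give $kT_G^A/\delta\le d_A$, since the shell of A contains at least one state, and $kT_G^B/\delta\ge d_A^2-1$.

To prove Eq. (16), we return to $\varepsilon=1$, with A and B each shifted as before, and define

$$\bar x=\frac W{N_A+N_B},\qquad \bar\lambda=\lambda(\bar x),\qquad L=\frac32+\frac4{\bar\lambda},\qquad s=\sqrt{N_A}.$$

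In the final ensemble, an eigenstate of A with energy $u$ has a probability proportional to

$$w(u)=\binom{N_B}{\lceil W-u\rceil}.$$

Let $m(y)$ be the final probability that the energy of A lies in $J=[y,y+L)$. The integral of $m(y)$ over $y$ equals $L$, so we can choose $y\in[N_A\bar x+s,\,N_A\bar x+2s]$ with $m(y)\le L/s$.

The slope of $\ln[x/(1-x)]$ is at least $4$, so Eq. (9) applies to A at this $y$ with $\lambda'=\bar\lambda+4/s$ in place of $\lambda$. If $P(y)=0$, the final mean energy of A is below $y$, and Eq. (18) below holds trivially. Otherwise, Eq. (9) shows that $J$ contains at least $d_AP(y)/2$ states. It also shows that each interval $I_j=[y+L+j,\,y+L+j+1)$, with $j=0,1,\dots$, contains at most

$$e^{3+3\lambda'/2-\lambda'(L+j)}\,d_AP(y)$$

states.

We now compare the weights of $u\in J$ and $u'\in I_j$. The number of excited units of B associated with $u$ is $\lceil W-u\rceil\le N_B\bar x$. The number associated with $u'$ is no larger and differs from it by at most $L+j+2$. Lowering this number from $v\le N_B\bar x$ to $v-1$ multiplies the weight by $v/(N_B-v+1)\le e^{\bar\lambda}$. Hence,

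$$w(u')\le e^{\bar\lambda(L+j+2)}\,w(u).$$

Combining the numbers of states with the weights, and using $L\ge3/2$, we find

$$\operatorname{Prob}(I_j)\le2m(y)\,e^{3+3\lambda'/2+2\bar\lambda-4(L+j)/s}\le\frac{2L}s\,e^{3+7\bar\lambda/2}\,e^{-4j/s}.$$

Since $\sum_j(j+1)e^{-4j/s}=(1-e^{-4/s})^{-2}\le(1+s/4)^2\le2s^2$, the final mean energy obeys

$$\langle H_A\rangle\le y+L+\sum_j(j+1)\operatorname{Prob}(I_j)\le N_A\bar x+Cs,\qquad C=2+L+4L\,e^{3+7\bar\lambda/2}.\tag{18}$$

This constant is bounded for $x_B\le\bar x\le x_A$, and $Q=N_Ax_A-\langle H_A\rangle$ gives Eq. (16).

When A is itself made of two-level units, symmetry gives $\langle H_A\rangle=N_A\bar x$ exactly, so the leading term of Eq. (16) is optimal. The Boltzmann temperature orders these transfers correctly. By Eq. (3), $-1/T$ for A exceeds $(k\lambda(x_A)/\varepsilon)(1-\delta_0/\delta)$. For B, with $\delta$ a multiple of $\varepsilon$, it tends to the smaller limit $k\lambda(x_B)/\varepsilon$ as $N_B$ grows, provided that $\delta$ is fixed and large enough. System A is then the hotter body on the usual scale $-1/T$ [3].

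## Discussion

The alternative between $S_G$ reproducing $S$ and $S_G$ losing its dependence on the energy does not rest on a solvable model or on an assumed density of states. It follows at finite size from a bound on the energy attached to each unit. The same bound excludes oscillations of $\Omega$ at the resolution $\delta_0$, and it forces the Boltzmann temperature to be negative at all energies extensively above the infinite-temperature one. No interaction in this class can make $T_G$ intensive there. Small transfers between finite bodies can escape any definition of temperature [6,13], but the transfers that $T_G$ misorders in Eq. (16) are proportional to the size of the system.

Our bounds are optimal over the class defined by Eq. (1), and a particular model may have a larger exponent than $\alpha$. The constants in $\delta_0$, in Eq. (14), and especially in $C$ have not been optimized. Units with unbounded energy, such as lattice bosons with unrestricted occupation, are not covered.

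## References

1. J. W. Gibbs, *Elementary Principles in Statistical Mechanics* (Scribner, New York, 1902).
2. E. M. Purcell and R. V. Pound, Phys. Rev. **81**, 279 (1951).
3. N. F. Ramsey, Phys. Rev. **103**, 20 (1956).
4. S. Braun et al., Science **339**, 52 (2013).
5. J. Dunkel and S. Hilbert, Nat. Phys. **10**, 67 (2014).
6. S. Hilbert, P. Hänggi, and J. Dunkel, Phys. Rev. E **90**, 062116 (2014).
7. J. M. G. Vilar and J. M. Rubi, J. Chem. Phys. **140**, 201101 (2014); arXiv:1404.2760.
8. D. Frenkel and P. B. Warren, Am. J. Phys. **83**, 163 (2015).
9. L. Ferrari, arXiv:1501.04566.
10. P. Buonsante, R. Franzosi, and A. Smerzi, Ann. Phys. **375**, 414 (2016).
11. E. Abraham and O. Penrose, Phys. Rev. E **95**, 012125 (2017).
12. M. Baldovin, S. Iubini, R. Livi, and A. Vulpiani, Phys. Rep. **923**, 1 (2021).
13. M. Ding, arXiv:2612.40877.
14. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).
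15. A. Anshu, New J. Phys. **18**, 083011 (2016).
16. T. Kuwahara and K. Saito, Ann. Phys. **421**, 168278 (2020).
17. G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, IEEE Trans. Inf. Theory **67**, 6627 (2021).
18. S. Gharibian, F. Le Gall, R. Mataraarachchi, and S. Tamaki, arXiv:2609.34532.
19. S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).
20. O. Heinävaara, *Convolution comparison measures*, preprint.
21. R. Kumar and R. Meka, arXiv:2611.33774.
22. R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chap. V.
23. W. Ehm, Stat. Probab. Lett. **11**, 7 (1991).
24. S. Ghosh and L. Goldstein, arXiv:0906.3886.
25. R. Arratia and P. Baxendale, arXiv:1306.0157.
26. I. Pinelis, in *High Dimensional Probability*, Progr. Probab. **43**, 297 (Birkhäuser, Basel, 1998).
27. V. Bentkus, Ann. Probab. **32**, 1650 (2004).
28. F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, Amsterdam, 1977), Chap. 10, Lemma 7.
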